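\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\title{Countable partition types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\con}{{}^\frown}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\begin{abstract}
We classify the countable order types $\tau$ satisfying $\tau\to(\tau,m)^2$ in terms of the ordinals with this property. Up to reversal and equimorphism, exactly one scattered example does not come from an ordinal, namely the positive cone of $\Z[t]$, and it satisfies the relation for every finite $m$.
\end{abstract}

\maketitle

\section{Introduction}
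This paper concerns the problem of determining which countable linear orders satisfy Ramsey's theorem against a finite clique. For order types $\sigma$ and $\tau$, the relation
$$
\sigma\to(\tau,m)^2
$$
means that every graph on an ordered set of type $\sigma$ has an independent set of type $\tau$ or a clique with $m$ vertices. Write $\sigma\leqslant\tau$ if $\sigma$ embeds in $\tau$, and $\sigma\equiv\tau$ if the two types are {\em equimorphic}, that is, embed in each other. The relation depends only on the equimorphism classes of $\sigma$ and $\tau$. We call $\tau$ a {\em partition type} if $\tau\to(\tau,3)^2$.

For infinite cliques, the problem was solved early on. P. Erd\H os and R. Rado \cite{ER} proved that $\eta\to(\eta,\aleph_0)^2$, where $\eta$ is the type of the rationals. Erd\H os and A. Hajnal \cite{EH} then showed that $\omega$ and its reverse $\omega^*$ are the only countably infinite scattered types with the corresponding property.

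For finite cliques, attention has centred on ordinals, where the classification is a well-known problem of Erd\H os. E. Specker \cite{specker} showed that $\omega^2\to(\omega^2,m)^2$ for all finite $m$, whereas $\omega^3$ is not a partition type. C. C. Chang \cite{chang} proved that $\omega^\omega$ is one, and E. C. Milner extended this to all $m$; a short proof is due to J. A. Larson \cite{larson}. By F. Galvin and Larson \cite{GL}, every countable partition ordinal above $\omega^2$ has the form $\omega^{\omega^\beta}$. Finally, R. Schipperus \cite{schipperus} proved that $\omega^{\omega^\beta}$ is a partition ordinal when $\beta$ is a sum of one or two indecomposable ordinals, and is not one when four or more are needed. See \cite{HL} for a survey and \cite{LW} for related work on scattered orders.

Our aim is to settle the part of the problem that lies outside the ordinals. Besides reversal, there is one simple way of turning an ordinal into a new example. Write an infinite countable indecomposable ordinal as $\alpha=\alpha_0+\alpha_1+\ldots$, where $\alpha_0\leqslant\alpha_1\leqslant\ldots$ are indecomposable, and put
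$$
\alpha^\flat=\ldots+\alpha_2+\alpha_1+\alpha_0.
$$
Up to equimorphism, this depends only on $\alpha$, and we shall see that $\alpha^\flat\to(\alpha^\flat,m)^2$ is equivalent to $\alpha\to(\alpha,m)^2$.

There is also an example of a different nature. Let
$$
\theta=\omega^*\omega+(\omega^*\omega)^2+(\omega^*\omega)^3+\ldots.
$$
This type is equimorphic to the set of positive elements of the ordered ring $\Z[t]$, with $t$ infinitely large. Since $\N[t]$ has type $\omega^\omega$, the following result says that the Chang--Milner theorem survives the introduction of negative coefficients.

\begin{thm}\label{theta}
For every finite $m$, we have $\theta\to(\theta,m)^2$.
\end{thm}

Our main theorem states that there are no further examples.

\begin{thm}\label{main}
Let $\tau$ be a countably infinite order type and let $3\leqslant m<\omega$. Then $\tau\to(\tau,m)^2$ if and only if $\tau$ or $\tau^*$ is equimorphic to one of the following:
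\begin{enumerate}
\item $\eta$,
\item $\theta$,
\item $\alpha$ or $\alpha^\flat$, where $\alpha$ is an infinite indecomposable ordinal with $\alpha\to(\alpha,m)^2$.
\end{enumerate}
\end{thm}

We do not decide the ordinals $\omega^{\omega^\beta}$ in which $\beta$ has exactly three indecomposable summands. But, together with the results quoted above, Theorem \ref{main} decides $\tau\to(\tau,3)^2$ for every countable $\tau$ other than the equimorphic copies of these ordinals $\alpha$, of $\alpha^\flat$, and of their reverses.

When $\tau$ is not a partition type, one asks instead which $\sigma$ satisfy $\sigma\to(\tau,m)^2$. The general upper bound is that of Erd\H os and Milner \cite{EM}, and Chang's theorem shows that it can be far from the truth. Our methods show that it is exact on a cofinal class of countable scattered types. The {\em hereditarily increasing} types form the least class that contains $1$ and, with any $\tau_0\leqslant\tau_1\leqslant\ldots$, contains both $\tau_0+\tau_1+\ldots$ and $\ldots+\tau_1+\tau_0$. They appear in R. Laver's analysis of indivisibility \cite{laver}.

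\begin{thm}\label{exact}
Let $\tau$ be hereditarily increasing with $\theta\tau\leqslant\tau$, and suppose that $2^{h-1}<m\leqslant 2^h$, where $h\geqslant1$. Then a countable scattered type $\sigma$ satisfies $\sigma\to(\tau,m)^2$ if and only if $\tau^h\leqslant\sigma$.
\end{thm}

This applies, for instance, to $\tau=(\theta+\theta^2+\theta^3+\ldots)\rho$ for any hereditarily increasing $\rho$.

Let us comment on the proofs. As in the work of Specker, Larson and Schipperus, points are coded by increasing sequences of integers, and graphs are analysed through the ways in which two sequences interlace. The proof of Theorem \ref{theta} follows the plan of \cite{larson}, which combines the Erd\H os--Milner theorem with Nash-Williams' partition theorem. The additional difficulty is that each gap of a sequence now carries a sign, recording whether the order runs forwards or backwards there. To realise an arbitrary signed pattern in a clique, we construct the sequences in a zigzag order, so that no gap has to carry two signs.

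The negative results show that this zigzag cannot be continued beyond $\theta$. In a larger type, the length of a pattern can be made to depend on the later of the two sequences, or the signs can be made to obstruct one another, and either device destroys all triangles.

Countability is used throughout, and we do not know what happens without it.

\begin{prob}
Which uncountable scattered types, not equimorphic to an ordinal or a reversed ordinal, are partition types?
\end{prob}

\section{Notation}
The product $\sigma\tau$ is obtained by replacing each point of $\tau$ by a copy of $\sigma$. A type is {\em scattered} if $\eta$ does not embed in it. It is {\em indivisible} if, in every partition of it into finitely many sets, one set contains a copy of the whole. We often identify an ordered set with its type.

A {\em sequence} is a finite, strictly increasing sequence $x=(x(0),\ldots,x(|x|-1))$ of natural numbers. We write $s\sqsubseteq t$ if $s$ is an initial segment of $t$, and $s\ll t$ if every entry of $s$ is smaller than every entry of $t$.

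A {\em signed tree} is a non-empty set $T$ of sequences, closed under initial segments and without infinite branches, in which every node other than a leaf has a sign, $+$ or $-$. The {\em children} of $s$ are the nodes $s\con a\in T$. The set $L$ of leaves is linearly ordered as follows. If $s\con a\sqsubseteq x$ and $s\con b\sqsubseteq y$ with $a<b$, then $x<y$ when $s$ is positive and $y<x$ when $s$ is negative.

By Hausdorff's theorem \cite{hausdorff}, the non-empty countable scattered orders are generated from the singletons by finite sums, $\omega$-sums and $\omega^*$-sums. So each is isomorphic to the set of leaves of a signed tree. For $X\subseteq L$ and $s\in T$, put
$$
X_s=\{x\in X\mid s\sqsubseteq x\}.
$$
Each $L_s$ is convex. The sets $X_s$ with $|s|=1$ are the {\em pieces} of $X$.

A {\em gap} of a sequence $x$ is an initial segment $s\con a\sqsubseteq x$ with $s\neq\emptyset$. We think of it as the open interval between $\max s$ and $a$. Its {\em position} is $|s|$ and, when $x$ is a leaf of a signed tree, its {\em sign} is that of $s$.

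Suppose that $x$ and $y$ are non-empty sequences with no common entry and that $x(0)<y(0)$. They split uniquely into non-empty segments
$$
x_0\ll y_0\ll x_1\ll y_1\ll\ldots.
$$
A {\em cut} of $x$ by $y$ is a gap of $x$ containing an entry of $y$, and vice versa. If $x$ has $k$ cuts and $y$ has $l$ cuts, we call $(x,y)$ a {\em $(k,l)$-pair}. Either $k=l$, or else $k=l+1$ and all of $y$ lies between the first and last entries of $x$.

\section{Prime classes and fans}
In this section, $L$ is the set of leaves of a signed tree $T$. We first explain how to read properties of subsets of $L$ from the tree.

\begin{defi}
A class $\PP$ of non-zero countable scattered types is {\em prime} if it is upwards closed under $\leqslant$ among such types, and $\sigma+\tau\in\PP$ implies $\sigma\in\PP$ or $\tau\in\PP$.
\end{defi}

If $\PP$ is prime, let $+\PP$, respectively $-\PP$, consist of the countable scattered types containing an $\omega$-sum, respectively an $\omega^*$-sum, of members of $\PP$. These are again prime. Let $\cl{\emptyset}$ be the class of all non-zero countable scattered types and, for a finite word $w$ in the two signs, put $\cl{\eps w}=\eps\cl{w}$. Then $\sigma\in\cl w$ exactly when $\pi_w\leqslant\sigma$, where
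$$
\pi_\emptyset=1,\qquad \pi_{+w}=\pi_w\omega,\qquad \pi_{-w}=\pi_w\omega^*.
$$
Note that $\pi_w\leqslant(\omega^*\omega)^n$ for $n\geqslant|w|$. Finally, for a sign $\eps$ and $\sigma\neq0$, set
$$
d^\eps(\sigma)=\sup\{k\mid\sigma\in\cl{\eps^k}\},\qquad \UU^\eps=\{\sigma\mid d^\eps(\sigma)=\infty\}.
$$
The class $\UU^\eps$ is prime, being a decreasing intersection of prime classes.

\begin{lemme}\label{node}
Let $\PP$ be prime and $X\subseteq L$.
\begin{enumerate}
\item[(a)] $X\in\eps\PP$ if and only if some node $s$ of sign $\eps$ has infinitely many children $t$ with $X_t\in\PP$.
\item[(b)] If $X\in\PP$ and $1\notin\PP$, then some node $s$ with $X_s\in\PP$ has infinitely many children $t$ with $X_t\neq\emptyset$.
\end{enumerate}
In both cases, if $X\subseteq L_u$, then $u\sqsubseteq s$.
\end{lemme}

\begin{proof}
In (a), the condition is clearly sufficient. For necessity, assume by symmetry that $\eps=+$, and take subsets $Y_0<Y_1<\ldots$ of $X$ belonging to $\PP$. Let $s$ be a maximal node such that $L_s$ contains all but finitely many $Y_n$, and discard the exceptions. By convexity and maximality, $L_t$ meets only finitely many $Y_n$ for each child $t$ of $s$. So the sets $L_t$ include an infinite increasing sequence, and $s$ is positive. Each $Y_n$ is bounded above in $L_s$ and therefore meets only finitely many $L_t$. By primeness, $Y_n\cap L_t\in\PP$ for one of them. As $n$ varies, we obtain infinitely many $t$.

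For (b), take $s$ maximal with $X_s\in\PP$ and use primeness. The last assertion holds because $X$ meets $L_t$ for more than one child $t$ of $s$.
\end{proof}

We shall use the following consequence of (a):
\begin{equation}\label{drop}
\begin{split}
&\text{if $s$ has sign $\eps$ and $d^\eps(L_s)<\infty$, then}\\
&d^\eps(L_t)<d^\eps(L_s)\text{ for all but finitely many children $t$ of $s$.}
\end{split}
\end{equation}

\begin{lemme}\label{finite}
If $d^+(L)$ and $d^-(L)$ are finite, then $L\leqslant\pi_w$ for some $w$.
\end{lemme}

\begin{proof}
Write $d=d^++d^-$. We show by induction on $k$ that a single word $w$ serves for all $L$ with $d(L)<k$. This is vacuous for $k=0$. Suppose that $w$ serves for $k$ and that $d(L)=k$. By (\ref{drop}) and K\"onig's lemma, the nodes $s$ with $d(L_s)=k$ form a finite subtree of $T$. Thus $L$ is a finite sum of orders, each of which is a finite sum, an $\omega$-sum or an $\omega^*$-sum of types embedding in $\pi_w$. Hence $L\leqslant\pi_w\omega^*\omega\omega=\pi_{++-w}$.
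\end{proof}

\begin{defi}
A {\em $0$-fan} consists of a single non-empty sequence, which is also its {\em stem}. A {\em $(k+1)$-fan with stem $s\neq\emptyset$} is a union of $k$-fans $F_a$, for infinitely many $a$, such that the stem of $F_a$ extends $s\con a$. The {\em marked gaps} of $x\in F_a$ are $s\con a$ and the gaps marked in $F_a$.
\end{defi}

So every member of a $k$-fan has $k$ marked gaps. By Lemma \ref{node}(a), if $u\neq\emptyset$ and $X_u\in\cl w$, then $X_u$ contains a $|w|$-fan in which the signs of the marked gaps spell $w$.

\begin{lemme}\label{fans}
Let $F$ be a $k$-fan with stem $s$ and $F'$ an $l$-fan with stem $s'$, where $s\ll s'$ and $k\in\{l,l+1\}$. Then there is a $(k,l)$-pair $(x,y)\in F\times F'$ whose cuts are exactly the marked gaps.
\end{lemme}

\begin{proof}
Alternately in $F$ and $F'$, beginning with $F$, pass to a constituent fan whose index $a$ exceeds all entries of the two current stems. After $k+l$ steps, we are left with $x$ and $y$.
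\end{proof}

Consider now sequences whose gaps carry signs. Two of these, $x$ and $y$ with $x(0)<y(0)=r$, are {\em linked} if $(x,y)$ is an $(r+1,r)$-pair, all cuts of $x$ are positive, and all cuts of $y$ are negative. For $\emptyset\neq t\sqsubseteq x\in L$, let $x/t$ be the final segment of $x$ beginning with $\max t$. Its gaps keep their signs.

\begin{lemme}\label{linked}
\begin{enumerate}
\item[(a)] No three sequences are pairwise linked.
\item[(b)] Let $X\subseteq L$ and let $S$ be a set of non-empty nodes. Suppose that $X_t\in+\UU^+$ for some $t\in S$ and that $X_t\in\UU^-$ for infinitely many $t\in S$. Then there are distinct $t,t'\in S$, $x\in X_t$ and $y\in X_{t'}$ such that $x/t$ and $y/t'$ are linked.
\end{enumerate}
\end{lemme}

\begin{proof}
(a) Suppose that $x,y,z$ are pairwise linked, with $x(0)<y(0)<z(0)$. The cuts of $y$ by $x$ are negative and those by $z$ are positive. So no gap of $y$ contains entries of both $x$ and $z$. Pick an entry of $x$ in each of the $z(0)$ cuts of $z$ by $x$. These entries lie between the ends of $z$, hence between the ends of $y$. Any two are separated by an entry of $z$ and therefore lie in different gaps of $y$. Thus $y$ has at least $z(0)$ cuts by $x$, whereas it has exactly $y(0)$.

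(b) Choose $t\in S$ with $X_t\in+\UU^+$ and a positive node $s\sqsupseteq t$ having infinitely many children $u$ with $X_u\in\UU^+$. Only finitely many sequences have a given maximum, so there is $t'\in S$ with $X_{t'}\in\UU^-$ and $r=\max t'>\max s$. Now $X_t$ contains an $(r+1)$-fan with stem $s$ and positive marked gaps, while $X_{t'}$ contains an $r$-fan with negative marked gaps. Apply Lemma \ref{fans} to their images under $x\mapsto x/t$ and $y\mapsto y/t'$.
\end{proof}

\section{Hereditarily increasing types}
The hereditarily increasing types are closed under products, by induction on the right factor. They include $\theta$ and every $\pi_w$. The next lemma is the Erd\H os--Milner theorem \cite{EM} in the form that we need. We include a proof using ultrafilters.

\begin{lemme}\label{em}
If $\tau$ is hereditarily increasing, then $\tau$ is indivisible and $\tau^h\to(\tau,2^h)^2$ for all $h\geqslant1$.
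\end{lemme}

\begin{proof}
Assume $\tau\neq1$. Represent $\tau$ as the set $L$ of leaves of a signed tree in which every non-leaf $s$ has infinitely many children and $L_{s\con a}\leqslant L_{s\con b}$ whenever $a<b$. Call a subtree {\em full} if it contains the root and, with each non-leaf of the original tree, infinitely many of its children. By induction on the tree, the leaves of a full subtree contain a copy of $\tau$.

Fix a non-principal ultrafilter on the children of each non-leaf. Given ultrafilters $W_x$, $x\in L$, on a common set, define $W_s$ for the other nodes by
\begin{equation}\label{limit}
A\in W_s\quad\Longleftrightarrow\quad A\in W_t\text{ for almost all children $t$ of $s$}.
\end{equation}
If $W_x$ is the principal ultrafilter at $x$, each member of $W_\emptyset$ contains the leaves of a full subtree. So every hereditarily increasing order carries an ultrafilter all of whose members contain a copy of that order. In particular, it is indivisible.

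The partition relation is trivial for $h=1$. Suppose that $\rho=\tau^h$ satisfies $\rho\to(\tau,k)^2$. We prove that $\rho\tau\to(\tau,2k)^2$. Let $R$ have type $\rho$, and let $U$ be an ultrafilter on $R$ whose members contain copies of $\rho$. Assume for a contradiction that a graph on $L\times R$, ordered lexicographically, has no independent set of type $\tau$ and no clique of size $2k$.

Let $W_x$ be the copy of $U$ concentrating on $\{x\}\times R$, and define $W_s$ by (\ref{limit}). Every member of every $W_s$ contains a copy of $\rho$, and hence a clique of size $k$. Say that a vertex is {\em $s$-free} if its neighbourhood is not in $W_s$. The vertices that are not $s$-free contain no clique of size $k$, since the common neighbourhood of such a clique would contain another one. Thus, for all $s$ and $x$, the set of $s$-free vertices belongs to $W_x$.

We choose pairwise non-adjacent vertices $p_i=(x_i,r_i)$ so that $p_0,\ldots,p_{i-1}$ are $s$-free for every $s$ in the finite tree $S_i$ generated by the root and $x_0,\ldots,x_{i-1}$. At stage $i$, a non-leaf $s\in S_i$ is prescribed. Using (\ref{limit}), descend from $s$, through a child outside $S_i$, to a leaf $x_i$, in such a way that $p_0,\ldots,p_{i-1}$ are $t$-free at every node $t$ on the way. Then $W_{x_i}$-almost every vertex is non-adjacent to $p_0,\ldots,p_{i-1}$ and $t$-free for all $t\in S_{i+1}$. Let $p_i\in\{x_i\}\times R$ be such a vertex.

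Prescribing each non-leaf that appears infinitely often, we make $\bigcup_iS_i$ full. So the independent set $\{p_i\mid i\in\N\}$ contains a copy of $\tau$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Sufficiency follows from Lemma \ref{em}. For necessity, let $L$ be the set of leaves of a signed tree, with $\tau^h\not\leqslant L$. We construct a graph on $L$ with no independent set of type $\tau$ and no clique with more than $2^{h-1}$ vertices.

Let $k(s)<h$ be the largest $k$ with $\tau^k\leqslant L_s$. This function is non-increasing along branches and, as $\tau$ is infinite, vanishes on leaves. Given distinct $x,y\in L$, let $u$ be their longest common initial segment. If $k(u)=0$, they are not joined. Otherwise, let $t\sqsubseteq x$ and $t'\sqsubseteq y$ be shortest with $k(t),k(t')<k(u)$, and join $x$ to $y$ if $x/t$ and $y/t'$ are linked.

A clique in $L_s$ has at most $2^{k(s)}$ vertices. This is clear if $k(s)=0$. If $k(s)>0$, partition $L_s$ into the sets $L_t$, where $t\sqsupseteq s$ is minimal with $k(t)<k(s)$. By Lemma \ref{linked}(a), a clique meets at most two of these sets, and the bound follows by induction on $k(s)$.

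Now let $X\subseteq L$ have type $\tau$. Choose a maximal node $u$ with $\tau\leqslant X_u$, and put $k=k(u)\geqslant1$. Let $S$ be the set of minimal $t\sqsupseteq u$ with $k(t)<k$, and let
$$
S_0=\{t\in S\mid\theta\omega\leqslant X_t\}.
$$
Since $\theta\omega$ belongs to both $+\UU^+$ and $\UU^-$, Lemma \ref{linked}(b) gives an edge in $X$ provided that $S_0$ is infinite.

Suppose that $S_0$ is finite. By maximality of $u$ and indivisibility, the set $Y=X_u\setminus\bigcup_{t\in S_0}X_t$ contains a copy of $\tau$. Since $\theta\omega^2\tau\leqslant\theta^2\tau\leqslant\tau$, it contains a $\tau$-sum of sets $Z$ of type $\theta\omega^2$. Fix one such $Z$. The types containing the indivisible type $\theta\omega$ form a prime class. So, by Lemma \ref{node}(a), some node extending $u$ has infinitely many children $v$ with $\theta\omega\leqslant Z_v$. If $v$ is the middle one of three such children, then $L_v$ lies in the convex hull of $Z$. Moreover, $v$ extends no member of $S$, by the definition of $Y$, and hence $k(v)=k$. Thus the convex hull of each $Z$ contains a copy of $\tau^k$. It follows that $\tau^{k+1}\leqslant L_u$, which is absurd.
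\end{proof}

\section{The type $\theta$}
For $N\geqslant1$, let $M_N$ be the set of sequences of length $N$, ordered as follows. If $x$ and $y$ first differ at $i$ and $x(i)<y(i)$, then $x<y$ for $i$ even and $y<x$ for $i$ odd. So $M_N$ has type $\pi_w$ for an alternating word $w$ of length $N$. Put $M=M_1+M_2+\ldots$.

Let $(x,y)$ be a $(k,l)$-pair in $M$, with segments $x_0\ll y_0\ll x_1\ll\ldots$. Let $i_1<\ldots<i_k$ and $j_1<\ldots<j_l$ be the positions of the cuts of $x$ and of $y$. The {\em form} of the pair is the list of parities
$$
(i_1,\ldots,i_k\,;\,j_1,\ldots,j_l)\pmod 2,
$$
and its {\em code} is the concatenation
$$
\big(\lfloor\tfrac{i_1}2\rfloor,\ldots,\lfloor\tfrac{i_k}2\rfloor,|x|\big)\con x_0\con
\big(\lfloor\tfrac{j_1}2\rfloor,\ldots,\lfloor\tfrac{j_l}2\rfloor,|y|\big)\con y_0\con x_1\con y_1\con\ldots.
$$
We say that $(x,y)$ is {\em coded in} $H\subseteq\N$ if its code is strictly increasing and has all its entries in $H$.

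Once the form is given, a code can be parsed from left to right. It therefore determines the pair, and it is not a proper initial segment of another code of the same form. This will let us apply Nash-Williams' theorem \cite{NW}: if no member of a family of finite subsets of $\N$ is a proper initial segment of another, and the family is coloured with two colours, then every infinite set has an infinite subset within which all members of the family have the same colour.

Let $H_0$ be the set of powers of $4$. Note that $2p+1<q$ whenever $p<q$ belong to $H_0$.

\begin{lemme}\label{zigzag}
Let $\varphi=(e_1,\ldots,e_k\,;f_1,\ldots,f_l)$ be a form, let $H\subseteq H_0$ be infinite and let $m$ be finite. Then there are $x^1,\ldots,x^m\in M$ such that, for all $a<b$, the pair $(x^a,x^b)$ has form $\varphi$ and is coded in $H$.
\end{lemme}

\begin{proof}
Each $x^a$ will be a concatenation of non-empty blocks $B^a_0,\ldots,B^a_{k+l}$, chosen in rounds $0,\ldots,k+l$. Every number that we choose belongs to $H$ and exceeds all those chosen earlier.

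In round $0$, treat $a=1,\ldots,m$ in turn. First choose $k+l$ numbers
$$
p^a_1<q^a_1<p^a_2<q^a_2<\ldots,
$$
and then the length of $x^a$. Declare that $B^a_{2r-1}$ begins at position $2p^a_r+e_r$ for $1\leqslant r\leqslant k$, and that $B^a_{2r}$ begins at position $2q^a_r+f_r$ for $1\leqslant r\leqslant l$. This gives every block a positive length. Then choose the entries of $B^a_0$.

In round $r\geqslant1$, choose the entries of the blocks $B^a_r$. Do so in the order $a=m,\ldots,1$ if $r$ is odd, and in the order $a=1,\ldots,m$ if $r$ is even.

For $a<b$, we then have
$$
B^a_0\ \ll\ B^b_0\con B^b_1\ \ll\ B^a_1\con B^a_2\ \ll\ B^b_2\con B^b_3\ \ll\ \ldots.
$$
So the cuts of $x^a$ by $x^b$ are at the positions $2p^a_r+e_r$, and those of $x^b$ by $x^a$ are at the positions $2q^b_r+f_r$. The pair thus has form $\varphi$. Its code lists some of the chosen numbers in the order in which they were chosen.
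\end{proof}

\begin{proof}[Proof of Theorem \ref{theta}]
Consider a graph on $\theta$ with no clique of size $m$. By Lemma \ref{em}, for each word $w$, all sufficiently late summands $(\omega^*\omega)^n$ of $\theta$ contain an independent set of type $\pi_w$. Passing to a subset, we may therefore assume that the graph is on $M$ and that each $M_N$ is independent.

There are only finitely many forms with $k\leqslant2n$. By Nash-Williams' theorem, there are infinite sets $H_0\supseteq H_1\supseteq H_2\supseteq\ldots$ such that, for $n\geqslant1$ and each form with $k\leqslant2n$, either all or none of the pairs of that form coded in $H_n$ are edges. Lemma \ref{zigzag} excludes the first alternative. Thus
\begin{equation}\label{noedge}
\text{no $(k,l)$-pair with $k\leqslant2n$ that is coded in $H_n$ is an edge.}
\end{equation}

Consider the indices $(n,\nu)$, where $n\geqslant1$ and $\nu\in\N^{\leqslant2n}$ is an arbitrary tuple. List them in type $\omega$ so that $(n,\emptyset)$ precedes $(n+1,\emptyset)$, $(n,\nu)$ precedes $(n,\nu\con0)$, and $(n,\nu\con a)$ precedes $(n,\nu\con(a+1))$. We treat the indices in this order. At $(n,\nu)$, we choose numbers from $H_n$, each larger than all numbers chosen before.

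At $(n,\emptyset)$, choose $p^n_1<\ldots<p^n_{2n}<N_n$. Put $i^n_r=2p^n_r$ for odd $r\leqslant 2n$, put $i^n_r=2p^n_r+1$ for even $r\leqslant2n$, and put $i^n_{2n+1}=N_n$. Then choose a block $B(n,\emptyset)$ of length $i^n_1$. At $(n,\nu)$ with $|\nu|=r\geqslant1$, choose a block $B(n,\nu)$ of length $i^n_{r+1}-i^n_r$.

Let $X_n\subseteq M_{N_n}$ consist of the sequences
$$
B(n,\emptyset)\con B(n,\nu|1)\con\ldots\con B(n,\nu|2n),\qquad\nu\in\N^{2n}.
$$
If two tuples first differ in their $r$th term, the corresponding sequences first differ at $i^n_r$, and the smaller term gives the smaller entry. As the $i^n_r$ are alternately even and odd, $X_n$ has type $(\omega^*\omega)^n$. Since $N_1<N_2<\ldots$, the set $X=\bigcup_nX_n$ has type $\theta$.

Each $X_n$ is independent. Suppose that $x\in X_n$ and $y\in X_{n'}$, where $n<n'$. Distinct blocks lie in disjoint intervals of $\N$. So the cuts of $x$ are at positions among $i^n_1,\ldots,i^n_{2n}$, and those of $y$ are at positions among $i^{n'}_1,\ldots,i^{n'}_{2n'}$. The first segment $x_0$ consists of the blocks of $x$ chosen before the index $(n',\emptyset)$. Hence the code of $(x,y)$ lists chosen numbers in the order of their choice, and all of them belong to $H_n$. By (\ref{noedge}), $x$ and $y$ are not adjacent. Thus $X$ is independent.
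\end{proof}

\section{Proof of the main theorem}
We first dispose of the types $\alpha^\flat$.

\begin{lemme}\label{flat}
For an infinite countable indecomposable ordinal $\alpha$, we have $\alpha\to(\alpha,m)^2$ if and only if $\alpha^\flat\to(\alpha^\flat,m)^2$.
\end{lemme}

\begin{proof}
Realise both types on one disjoint union of well-ordered sets $A_n$ of type $\alpha_n$. It suffices to show that, in either ordering, a subset $X$ contains a copy of the whole order exactly when each $\alpha_j$ embeds in $X\cap A_n$ for infinitely many $n$.

This condition is clearly sufficient. Conversely, let $Y\subseteq X$ be a copy of $\alpha^\flat$ in the second ordering, and fix $j$ and $k$. As $Y$ is not well-ordered, $Y\cap\bigcup_{n>k}A_n$ is a non-empty initial segment of $Y$. It therefore contains a copy of $\alpha_j$, which meets only finitely many $A_n$. By indecomposability, $\alpha_j\leqslant X\cap A_n$ for some $n>k$. For a copy of $\alpha$ in the first ordering, argue in the same way with a final segment and a bounded copy of $\alpha_j$ in it.
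\end{proof}

Now let $L$ be a countably infinite scattered order with $L\to(L,3)^2$, represented by a signed tree. Call $X\subseteq L$ {\em large} if $L\leqslant X$. Since complete bipartite graphs have no triangles, $L$ is indivisible. So, if a large set is split into finitely many parts, one part is large.

We may replace $L$ by any large subset. Pass to $L_s$ for a maximal node $s$ such that $L_s$ is large, and take $s$ as the new root. Then no piece is large. Consequently, the root has infinitely many children, and a large set remains large when finitely many pieces are removed. Reversing the order if necessary, we assume that the root is positive.

Finally, by passing to a large union of pieces, we assume that each of the four classes $\cl+$, $\cl-$, $\UU^+$, $\UU^-$ contains either all pieces of $L$ or none. These conventions remain in force in Lemmas \ref{occurs}--\ref{mixed}.

Say that a prime class {\em occurs} if it contains a piece of $L$.

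\begin{lemme}\label{occurs}
If $\PP$ occurs, then it contains infinitely many pieces of every large set.
\end{lemme}

\begin{proof}
Let $X$ be large and embed $L$ in $X$. The image of a piece in $\PP$ is bounded above, so it meets only finitely many pieces of $X$. One of these belongs to $\PP$. The same applies after finitely many pieces of $X$ have been removed.
\end{proof}

The next lemma uses Specker's graph \cite{specker}.

\begin{lemme}\label{specker}
Suppose that the nodes of length at least $2$ are divided into {\em high} and {\em low} ones, so that the high gaps of any leaf precede its low gaps. Assume that every large set contains a $1$-fan whose marked gaps are high. Then some large set contains no $1$-fan whose marked gaps are low.
\end{lemme}

\begin{proof}
Join $x$ and $y$ if $(x,y)$ is a $(1,1)$-pair, the cut of $x$ is low and the cut of $y$ is high. Suppose that $x,y,z$ form a triangle, with $x(0)<y(0)<z(0)$. Then $\max x$ lies in a high gap of $y$ and $z(0)$ lies in a low gap of $y$. So $x\ll z$, contrary to $x$ and $z$ being joined.

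Hence there is a large independent set $X$. It contains a $1$-fan with high marked gaps, say with stem $s$. By Lemma \ref{fans}, no piece $X_{(a)}$ with $a>\max s$ contains a $1$-fan with low marked gaps. The union of these pieces is as required.
\end{proof}

\begin{lemme}\label{closure}
Suppose that $\cl+$ and $\cl-$ both occur. If a prime class $\PP$ occurs and $1\notin\PP$, then $+\PP$ and $-\PP$ occur. In particular, every $\cl w$ occurs.
\end{lemme}

\begin{proof}
Colour each leaf by the sign of its longest initial segment having infinitely many children. One colour class $X$ is large. Let $\delta$ be its colour and $\eps$ the opposite sign. By Lemmas \ref{occurs} and \ref{node}, some node $s\neq\emptyset$ of sign $\eps$ has infinitely many children $t$ with $X_t\neq\emptyset$. Each such $t$ has an extension of sign $\delta$ with infinitely many children, so $L_t\in\cl\delta$. Thus $\cl{\eps\delta}$ occurs.

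Next, call a gap $s\con a$ high if $L_s\in\PP$. By Lemmas \ref{occurs} and \ref{node}(b), the hypotheses of Lemma \ref{specker} hold. We obtain a large set $Y$ such that $L_s\in\PP$ whenever $s\neq\emptyset$ has infinitely many children $t$ with $Y_t\neq\emptyset$. Since $\cl{\eps\delta}$ occurs, some non-empty node of sign $\eps$ has infinitely many children $t$ with $Y_t\in\cl\delta$. For each of them, the choice of $Y$ gives $L_t\in\PP$. So $\eps\PP$ occurs.

Finally, call a gap $s\con a$ high if $L_{s\con a}\in\PP$. Since $\eps\PP$ occurs, Lemma \ref{specker} applies again. We obtain a large set $Z$ such that, at each non-empty node, all but finitely many of the children $t$ with $Z_t\neq\emptyset$ satisfy $L_t\in\PP$. Since $\cl\delta$ occurs, some non-empty node of sign $\delta$ has infinitely many children $t$ with $Z_t\neq\emptyset$. So $\delta\PP$ occurs.
\end{proof}

\begin{lemme}\label{mixed}
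If $\cl+$ and $\cl-$ both occur, then $L\equiv\theta$.
\end{lemme}

\begin{proof}
We first show that neither $\UU^+$ nor $\UU^-$ occurs.

\medskip
\noindent{\bf Case 1, both occur:}
By Lemma \ref{closure}, $+\UU^+$ occurs. Join two leaves if they are linked. This graph has no triangle, by Lemma \ref{linked}(a). By Lemma \ref{occurs} and Lemma \ref{linked}(b), applied to the nodes of length $1$, every large set contains an edge. This contradicts $L\to(L,3)^2$.

\medskip
\noindent{\bf Case 2, exactly one occurs:}
The argument is symmetric in the signs, so assume that $\UU^+$ occurs. Then $d(s)=d^-(L_s)$ is finite for every $s\neq\emptyset$ and is non-increasing along branches. Call a gap $s\con a$ a {\em drop} if $d(s\con a)<d(s)$. Join $x$ and $y$ if
\begin{itemize}
\item $(x,y)$ is a $(3,2)$-pair,
\item the three cuts of $x$ are drops, and
\item no gap of $y$ from its first cut to its second, inclusive, is a drop.
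\end{itemize}

Suppose that $x,y,z$ form a triangle, with $x(0)<y(0)<z(0)$. Choose entries $a<a'$ of $x$ in the two cuts of $z$ by $x$, and an entry $c$ of $z$ between them. As $z$ lies between the ends of $y$, both $a$ and $a'$ lie in cuts of $y$ by $x$. So the gap of $y$ containing $c$ is not a drop. But it is a cut of $y$ by $z$, a contradiction.

Now let $X$ be large. By Lemmas \ref{closure} and \ref{occurs}, $X$ contains a $3$-fan with negative marked gaps. Using (\ref{drop}), discard finitely many branches at each of its branching nodes, so that all marked gaps are drops. Let $s$ be the stem of the resulting fan $F$, and choose $a>\max s$ with $X_{(a)}\in\UU^+$.

Let $j$ be least such that, for every $k$, some $t\sqsupseteq(a)$ satisfies $d(t)\leqslant j$ and $X_t\in\cl{+^k}$. By minimality, there is $K$ such that $d(u)\geqslant j$ whenever $u\sqsupseteq(a)$ and $X_u\in\cl{+^K}$. Take $t\sqsupseteq(a)$ with $d(t)\leqslant j$ and $X_t\in\cl{+^{K+2}}$. Two applications of Lemma \ref{node}(a) give a $2$-fan $F'\subseteq X_t$ in which each second marked gap $u$ satisfies $X_u\in\cl{+^K}$. Then $d(t)=d(u)=j$, so there is no drop from the first marked gap to the second. Applying Lemma \ref{fans} to $F$ and $F'$, we find an edge in $X$. This again contradicts $L\to(L,3)^2$.

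\medskip
By Lemma \ref{finite}, every piece of $L$ now embeds in all sufficiently late summands of $\theta$. So $L\leqslant\theta$. By Lemmas \ref{closure} and \ref{occurs}, every summand of $\theta$ embeds in infinitely many pieces of $L$. So $\theta\leqslant L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The relation $\tau\to(\tau,m)^2$ is invariant under reversal and equimorphism. It holds for the listed types by the Erd\H os--Rado theorem $\eta\to(\eta,\aleph_0)^2$, Theorem \ref{theta} and Lemma \ref{flat}.

Conversely, suppose that $\tau\to(\tau,m)^2$. If $\tau$ is not scattered, then $\tau\equiv\eta$. Otherwise, $\tau$ or $\tau^*$ is equimorphic to an order $L$ satisfying the conventions above.

If $\cl+$ and $\cl-$ both occur, then $L\equiv\theta$ by Lemma \ref{mixed}. If $\cl-$ does not occur, then $L$ is an $\omega$-sum of well-ordered sets. So it is an ordinal, and it is indecomposable because it is indivisible.

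Finally, suppose that $\cl+$ does not occur. Then $L^*=\ldots+\beta_1+\beta_0$ for non-zero ordinals $\beta_n$. Let $\delta_n$ be the largest indecomposable ordinal with $\delta_n\leqslant\beta_n$, so that $\beta_n$ is at most a finite multiple of $\delta_n$. Put
$$
\alpha_n=\max\{\delta_0,\ldots,\delta_n\},\qquad\alpha=\alpha_0+\alpha_1+\ldots.
$$
Then $\alpha$ is indecomposable and $L^*\leqslant\alpha^\flat$. The types containing $\alpha_n^*$ form a prime class that occurs. By Lemma \ref{occurs}, $\alpha_n\leqslant\beta_k$ for infinitely many $k$, whence $\alpha^\flat\leqslant L^*$. Thus $L^*\equiv\alpha^\flat$, and Lemma \ref{flat} gives $\alpha\to(\alpha,m)^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{chang} C. C. Chang, {\em A partition theorem for the complete graph on $\omega^\omega$}, J. Combin. Theory Ser. A 12 (1972), 396--452.

\bibitem{EH} P. Erd\H os and A. Hajnal, {\em On a classification of denumerable order types and an application to the partition calculus}, Fund. Math. 51 (1962), 117--129.

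\bibitem{EM} P. Erd\H os and E. C. Milner, {\em A theorem in the partition calculus}, Canad. Math. Bull. 15 (1972), 501--505; corrigendum, ibid. 17 (1974), 305.

\bibitem{ER} P. Erd\H os and R. Rado, {\em A partition calculus in set theory}, Bull. Amer. Math. Soc. 62 (1956), 427--489.

\bibitem{GL} F. Galvin and J. A. Larson, {\em Pinning countable ordinals}, Fund. Math. 82 (1974/75), 357--361.

\bibitem{HL} A. Hajnal and J. A. Larson, {\em Partition relations}, in Handbook of Set Theory, Springer, 2010, 129--213.

\bibitem{hausdorff} F. Hausdorff, {\em Grundz\"uge einer Theorie der geordneten Mengen}, Math. Ann. 65 (1908), 435--505.

\bibitem{LW} C. Lambie-Hanson and T. Weinert, {\em Partitioning subsets of generalised scattered orders}, arXiv:1701.05791.

\bibitem{larson} J. A. Larson, {\em A short proof of a partition theorem for the ordinal $\omega^\omega$}, Ann. Math. Logic 6 (1973), 129--145.

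\bibitem{laver} R. Laver, {\em An order type decomposition theorem}, Ann. of Math. 98 (1973), 96--119.

\bibitem{NW} C. St. J. A. Nash-Williams, {\em On well-quasi-ordering transfinite sequences}, Proc. Cambridge Philos. Soc. 61 (1965), 33--39.

\bibitem{schipperus} R. Schipperus, {\em Countable partition ordinals}, Ann. Pure Appl. Logic 161 (2010), 1195--1215.

\bibitem{specker} E. Specker, {\em Teilmengen von Mengen mit Relationen}, Comment. Math. Helv. 31 (1957), 302--314.

\end{thebibliography}

\end{document}
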